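\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\supp}{supp}

\title{What is a Lattice of Equational Theories?}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
We study the Birkhoff--Mal'cev problem on lattices of equational theories by means of congruence lattices.
No variety was known whose congruence lattices are exactly the lattices of equational theories.
We prove that Cartesian monoids, which are defined by seven identities, form such a variety.
The correspondence respects finiteness: finite signatures match finitely generated monoids, and finitely based theories match finitely presented ones.
Consequently, the lattices of equational theories in finite signatures are exactly the principal filters of one explicit congruence lattice.
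Finally, we show that abstraction cannot take the place of pairing: there is a distributive lattice of equational theories that is not the congruence lattice of any $\lambda$-algebra.
\end{abstract}

\section{Introduction}
The equational theories that extend a given one form a lattice, dual to the lattice of subvarieties of the corresponding variety.
Birkhoff \cite{B46} and later Mal'cev \cite{M68} asked which lattices arise in this way.
They are all algebraic with a compact top, but Lampe \cite{L86} proved that this is not sufficient.
His argument rests on a representation, due to McKenzie \cite{McK83}, of these lattices as congruence lattices of groupoids with a one-sided zero and unit.
This opened a line of attack on the problem: name a class of algebras whose congruence lattices are \emph{exactly} the lattices of equational theories.
Newrly \cite{N93} showed that monoids with one additional unary operation represent all of them.
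Nurakunov \cite{N08} obtained an exact class, the Et-monoids.
Bucciarelli and Salibra \cite{BS20} observed that neither class comes with a known equational axiomatisation, and regarded the problem as still open.
They proposed another exact class, the finite-dimensional clone algebras.
These have infinitely many operations, and finite-dimensionality is not preserved by products.
It thus remained to find an exact class that is itself defined by identities.

We show that there is one, and that finitely many identities suffice.
The idea comes from the semantics of the $\lambda$-calculus.
Following Hyland \cite{H17}, De Faveri \cite{DF26} proved that an operad with an internal abstraction is the same thing as an algebra in a finitely based variety.
The internal operation makes every arity a retract of a single one, so that infinitely many sorts and laws collapse to one sort and finitely many laws.
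We apply this compression to the clone of an arbitrary equational theory.
Such a clone has no internal operation to start with, and the difficulty is to add one without creating or destroying congruences.
We prove that a surjective pairing can always be added in this way, and that an abstraction cannot.
This settles the problem in the form described above.
It does not give a description in purely order-theoretic terms, and we make no claim on that stronger form.

\subparagraph*{Content of the paper}
Section 2 fixes the notation.
In Section 3 we attach to every Cartesian monoid a theory whose extensions correspond to the congruences of the monoid.
Section 4 goes in the opposite direction and contains the main technical step, Lemma \ref{lem:generic}.
The two constructions are combined in Section 5, which states the characterisation (Theorem \ref{thm:main}) and its consequences.
In Section 6 we show that $\lambda$-algebras miss some lattices of equational theories (Theorem \ref{thm:lambda}).

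\subparagraph*{Related work}
Lampe's necessary condition was sharpened by Ern\'e, by Tardos and by Lampe himself \cite{E88,L91}.
On the positive side, Je\v{z}ek \cite{J76} realised every algebraic lattice with countably many compact elements as an interval in a lattice of equational theories.
Pigozzi and Tardos realised every algebraic lattice with a completely join-irreducible top as a whole lattice of equational theories; see the survey in \cite[Appendix III]{AN11}.
Cartesian monoids originate in the work of Dana Scott \cite{S80} and of Lambek and Philip Scott \cite[Section I.15]{LS86}, and the sets on which they act are the algebras of J\'onsson and Tarski \cite{JT61}.
Statman \cite{S96} studied the free Cartesian monoid on no generators, whose simplicity is the case of the empty signature in Proposition \ref{prop:back}.
Our construction in Section 4 amounts to Freyd's tensor product \cite{F66} with the J\'onsson--Tarski theory, and is an infinite relative of the matrix powers of \cite{McK96}.
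The use of an aperiodic word in Lemma \ref{lem:words} is borrowed from the usual simplicity arguments for Leavitt algebras and Thompson monoids \cite{Le65,Bi09}.
Salibra \cite{Sa00} proved that the $\lambda$-theories form a lattice of equational theories, and Lampe's method has been applied to that lattice in \cite{LuS04,MS10}.
The chain argument of Section 6 is a variant of this method.

\section{Preliminaries}
We use the basic notions of universal algebra \cite{BuS81} and of the $\lambda$-calculus \cite{B84}.
We write $\Con A$ for the congruence lattice of an algebra $A$, and $\Cg(u,v)$ for the least congruence relating $u$ and $v$.

\subsection{Equational theories}
Signatures are finitary and may have any cardinality.
An \emph{equational theory} is the set of all identities, in the variables $x_0,x_1,\ldots$, that hold in some algebra.
Given a theory $T$, we denote by $\Ext(T)$ the lattice of theories in the same signature that contain $T$, and by $F_T$ the free model of $T$ on $x_0,x_1,\ldots$.
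A \emph{lattice of equational theories} is a lattice isomorphic to some $\Ext(T)$.
We call $T$ \emph{finitely based} if its signature is finite and it is generated by finitely many identities.

A nullary symbol $c$ can be replaced by a unary one with the axiom $c(x)=c(y)$.
This affects neither $\Ext(T)$ nor the finiteness of the signature or of the basis.
Hence, when a theory is given, we assume that it has no nullary symbols.

\subsection{Cartesian monoids}
\begin{definition}[cf.\ \cite{S96}]
A \emph{Cartesian monoid} is a monoid $M$ with two constants $\pi_0,\pi_1$ and a binary operation $\langle-,-\rangle$ satisfying
\[
\pi_0\langle a,b\rangle=a,\qquad \pi_1\langle a,b\rangle=b,\qquad
\langle a,b\rangle c=\langle ac,bc\rangle,\qquad \langle\pi_0,\pi_1\rangle=1 .
\]
\end{definition}

Together with the monoid laws, these are seven identities.
Congruences are understood to respect both binary operations.

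\begin{example}
\label{ex:jt}
Let $X$ be a set with operations $p,\ell_0,\ell_1$ such that
\begin{equation}
\label{eq:jt}
\ell_0(p(x,y))=x,\qquad \ell_1(p(x,y))=y,\qquad p(\ell_0(x),\ell_1(x))=x .
\end{equation}
The maps $X\to X$ form a Cartesian monoid under composition, with $\pi_j=\ell_j$ and $\langle f,g\rangle(x)=p(f(x),g(x))$.
\end{example}

\begin{example}
\label{ex:end}
Let $U$ be an equational theory, and let $E_U$ be the set of sequences $a=(a_n)_{n\in\mathbb N}$ in $F_U$.
Write $b^\sharp$ for the endomorphism of $F_U$ sending $x_n$ to $b_n$.
Then $E_U$ is a Cartesian monoid with
\[
(ab)_n=b^\sharp(a_n),\quad 1_n=x_n,\quad (\pi_j)_n=x_{2n+j},\quad
\langle a,b\rangle_{2n}=a_n,\quad \langle a,b\rangle_{2n+1}=b_n .
\]
Indeed, $(bc)^\sharp=c^\sharp\circ b^\sharp$ gives associativity, and $(\pi_ja)_n=a_{2n+j}$.
\end{example}

For a binary word $w$ we define $\pi_w$ by $\pi_\varepsilon=1$ and $\pi_{jw}=\pi_w\pi_j$.
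Thus $\pi_{wu}=\pi_u\pi_w$ for all words $w,u$.

\begin{lemma}
\label{lem:comp}
Let $M$ be a Cartesian monoid and let $n\in\mathbb N$.
\begin{enumerate}
\item For every family $(b_u)_{u\in\{0,1\}^n}$ in $M$ there is a unique $b\in M$ with $\pi_ub=b_u$ for all $u$.
\item If $\theta\in\Con M$, then $a\mathrel\theta b$ iff $\pi_ua\mathrel\theta\pi_ub$ for all $u\in\{0,1\}^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\langle\pi_0a,\pi_1a\rangle=\langle\pi_0,\pi_1\rangle a=a$, so $a\mapsto(\pi_0a,\pi_1a)$ is a bijection $M\to M^2$ with inverse $\langle-,-\rangle$.
The first item follows by induction on $n$.
The second is the uniqueness part of the first, applied to $M/\theta$.
\end{proof}

For $k\ge1$ we define tuples and projections by
\[
[a_1]=a_1,\qquad [a_1,\ldots,a_{k+1}]=\langle[a_1,\ldots,a_k],a_{k+1}\rangle,
\]
\[
q^1_1=1,\qquad q^{k+1}_i=q^k_i\pi_0\quad(i\le k),\qquad q^{k+1}_{k+1}=\pi_1 .
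\]
We omit the superscript $k$ when it is clear.
Each $q_i$ has the form $\pi_w$, and an induction on $k$ gives
\begin{equation}
\label{eq:tuples}
q_i[a_1,\ldots,a_k]=a_i,\qquad [a_1,\ldots,a_k]c=[a_1c,\ldots,a_kc],\qquad [q_1,\ldots,q_k]=1 .
\end{equation}

\section{From monoids to theories}
Let $M$ be a Cartesian monoid presented by generators $G$ and relations $\mathcal R$.
Consider the signature with a binary symbol $p$, two unary symbols $\ell_0,\ell_1$, and a unary symbol for each $g\in G$.
Every Cartesian monoid term $r$ over $G$ determines a term $\hat r(x)$ of this signature:
\[
\hat1(x)=x,\qquad \hat\pi_j(x)=\ell_j(x),\qquad \hat g(x)=g(x),
\]
\[
\widehat{rs}(x)=\hat r(\hat s(x)),\qquad \widehat{\langle r,s\rangle}(x)=p(\hat r(x),\hat s(x)).
\]

\begin{definition}
The theory $T_M$ is generated by \eqref{eq:jt} and by the identities $\hat r(x)=\hat s(x)$ for $(r,s)\in\mathcal R$.
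\end{definition}

Let $X$ be a model of $T_M$.
In the Cartesian monoid of Example \ref{ex:jt}, interpret each generator by its operation on $X$.
Then $r$ is interpreted by $\hat r$, and the relations $\mathcal R$ hold.
Hence terms $r,s$ that are equal in $M$ satisfy $\hat r(x)=\hat s(x)$ in $T_M$.
We may therefore write $\hat a(x)$ for $a\in M$.

The monoid $M$ is itself a model of $T_M$, with $p(m,m')=\langle m,m'\rangle$, $\ell_j(m)=\pi_jm$ and $g(m)=gm$.
Indeed, $\hat r(m)=rm$ by induction on $r$.
Every congruence of the Cartesian monoid $M$ is a congruence of this model.
For a term $t(x_1,\ldots,x_k)$, let $|t|\in M$ be its value at $(q_1,\ldots,q_k)$.

The next lemma stores the operations of every arity in the single sort $M$.
It plays the role of the identification of the $n$-ary operations with the fixed points of $\mathbf 1_n$ in \cite[Section 6]{DF26}.

\begin{lemma}
\label{lem:unary}
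Let $U\in\Ext(T_M)$ and let $t,t'$ be terms in $x_1,\ldots,x_k$.
Then $t=t'$ belongs to $U$ iff $\widehat{|t|}(x)=\widehat{|t'|}(x)$ does.
\end{lemma}
\begin{proof}
By induction on $t$, the theory $T_M$ proves $t(\hat a_1(x),\ldots,\hat a_k(x))=\hat b(x)$, where $b$ is the value of $t$ at $(a_1,\ldots,a_k)$ in the model $M$.
In particular, it proves
\begin{equation}
\label{eq:down}
t(\hat q_1(x),\ldots,\hat q_k(x))=\widehat{|t|}(x).
\end{equation}
Let $\tau_1=x_1$ and $\tau_{k+1}=p(\tau_k,x_{k+1})$.
By \eqref{eq:jt} and induction on $k$, the theory $T_M$ proves $\hat q_i(\tau_k)=x_i$.
Substituting $\tau_k$ for $x$ in \eqref{eq:down}, we see that it proves $t=\widehat{|t|}(\tau_k)$.
The same holds for $t'$.
Thus, modulo $T_M$, each of the two identities is a substitution instance of the other.
\end{proof}

\begin{proposition}
\label{prop:forth}
The lattices $\Ext(T_M)$ and $\Con M$ are isomorphic.
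\end{proposition}
\begin{proof}
For $U\in\Ext(T_M)$, let $\theta_U$ be the set of pairs $(a,b)$ such that $\hat a(x)=\hat b(x)$ belongs to $U$.
It is a congruence of $M$, because product and pairing are translated into substitution and $p$.
Clearly $U\subseteq U'$ implies $\theta_U\subseteq\theta_{U'}$, and the converse holds by Lemma \ref{lem:unary}.

Given $\theta\in\Con M$, let $U$ be the equational theory of the model $M/\theta$.
Then $(a,b)\in\theta_U$ iff $am\mathrel\theta bm$ for all $m\in M$, that is, iff $a\mathrel\theta b$.
Hence $U\mapsto\theta_U$ is also surjective.
\end{proof}

\section{From theories to monoids}
Let $T$ be a theory in a signature $\Sigma$, generated by a set $B$ of identities.
The monoid $E_T$ of Example \ref{ex:end} contains sequences of unbounded complexity, over which we have no control.
We use instead a monoid given by a presentation, and $E_U$ serves only to separate its congruences.

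\subsection{The Cartesian monoid of a theory}
Suppose that a Cartesian monoid has a chosen element $\tilde f$ for each $f\in\Sigma$.
We make it a $\Sigma$-algebra by setting
\[
f(a_1,\ldots,a_k):=\tilde f\,[a_1,\ldots,a_k].
\]
Every congruence of the Cartesian monoid respects these operations.
By \eqref{eq:tuples} we have $\tilde f=f(q_1,\ldots,q_k)$ and, for every $\Sigma$-term $t$,
\begin{equation}
\label{eq:right}
t(a_1,\ldots,a_k)\,c=t(a_1c,\ldots,a_kc).
\end{equation}
In particular,
\begin{equation}
\label{eq:closure}
t(q_1,\ldots,q_k)\,[a_1,\ldots,a_k]=t(a_1,\ldots,a_k).
\end{equation}
So an identity with variables follows from a single equation between elements, just as it follows from its $\lambda^*$-closure in \cite[Section 4]{DF26}.

\begin{definition}
\label{def:mt}
The Cartesian monoid $M_T$ is presented by the generators $\tilde f$, for $f\in\Sigma$, and by the relations
\begin{enumerate}
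\item $\pi_j\tilde f=f(\pi_jq_1,\ldots,\pi_jq_k)$, for $f\in\Sigma$ of arity $k$ and $j\in\{0,1\}$;
\item $t(q_1,\ldots,q_k)=t'(q_1,\ldots,q_k)$, for each identity $t(x_1,\ldots,x_k)=t'(x_1,\ldots,x_k)$ in $B$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:model}
The $\Sigma$-algebra $M_T$ is a model of $T$. For every term $t$ and every word $u$ it satisfies
\begin{equation}
\label{eq:left}
\pi_u\,t(a_1,\ldots,a_k)=t(\pi_ua_1,\ldots,\pi_ua_k).
\end{equation}
\end{lemma}
\begin{proof}
Multiply the relations on the right by $[a_1,\ldots,a_k]$.
By \eqref{eq:closure}, those of the second kind give the identities in $B$.
By \eqref{eq:right}, those of the first kind give $\pi_jf(a_1,\ldots,a_k)=f(\pi_ja_1,\ldots,\pi_ja_k)$.
Now \eqref{eq:left} follows by induction on $t$ and on $u$.
\end{proof}

A \emph{pattern} is an element of $M_T$ of the form $t(\pi_{w_1},\ldots,\pi_{w_k})$, where $t$ is a $\Sigma$-term and the $w_i$ are words.
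Patterns are closed under the operations of $\Sigma$.
They are also closed under left multiplication by $\pi_u$, since \eqref{eq:left} gives
\begin{equation}
\label{eq:shift}
\pi_u\,t(\pi_{w_1},\ldots,\pi_{w_k})=t(\pi_{w_1u},\ldots,\pi_{w_ku}).
\end{equation}
We call $n$ a \emph{depth} of $a\in M_T$ if $\pi_ua$ is a pattern for every word $u$ of length $n$.
By \eqref{eq:shift}, every number larger than a depth is again a depth.

\begin{lemma}
\label{lem:depth}
Every element of $M_T$ has a depth.
\end{lemma}
\begin{proof}
The elements $1,\pi_0,\pi_1$ and $\tilde f=f(q_1,\ldots,q_k)$ are patterns, so they have depth $0$.
If $a_0$ and $a_1$ have depth $n$, then $\langle a_0,a_1\rangle$ has depth $n+1$, because $\pi_{ju}\langle a_0,a_1\rangle=\pi_ua_j$.

Let $a$ have depth $n$ and let $b$ have depth $m$.
Take words $u,u'$ of lengths $n,m$, and write $\pi_ua=t(\pi_{w_1},\ldots,\pi_{w_k})$.
By \eqref{eq:shift} and \eqref{eq:right},
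\[
\pi_{uu'}\,ab=t(\pi_{w_1u'}b,\ldots,\pi_{w_ku'}b).
\]
Each $w_iu'$ has length at least $m$, so each $\pi_{w_iu'}b$ is a pattern.
Hence $ab$ has depth $n+m$.
\end{proof}

\subsection{Its congruences}
For $\theta\in\Con M_T$, let $U_\theta$ be the equational theory of the $\Sigma$-algebra $M_T/\theta$.
By Lemma \ref{lem:model}, $U_\theta\in\Ext(T)$.
We want to recover $\theta$ from $U_\theta$.
The obstacle is that the arguments of a pattern need not be independent: $\pi_0$, for instance, is a component of $\pi_\varepsilon$.
The following lemma removes all such dependencies at once.

\begin{lemma}
\label{lem:words}
Let $w_1,\ldots,w_k$ be distinct words and let $a_1,\ldots,a_k\in M_T$.
There are a word $v$ and an element $c\in M_T$ such that $\pi_{w_iv}\,c=a_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $N$ bound the lengths of the $w_i$, and let $v=0^N1$.
We claim that $w_iv$ is not a prefix of $w_jv$ when $i\ne j$.
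Otherwise $w_i$ is a proper prefix of $w_j$, and $d=|w_j|-|w_i|$ satisfies $1\le d\le N$.
The letter of $w_iv$ in position $|w_i|+N+1$ is $1$.
In $w_jv$ the same position holds the letter of $v$ in position $N+1-d$, which is $0$.
This proves the claim.

Let $n=2N+1$.
For a word $u$ of length $n$, put $b_u=\pi_{u'}a_i$ if $u=w_ivu'$, and put $b_u=1$ if no $w_iv$ is a prefix of $u$.
By the claim, this is well defined.
Lemma \ref{lem:comp} gives $c$ with $\pi_uc=b_u$ for all $u$.
Then $\pi_{u'}\pi_{w_iv}c=\pi_{u'}a_i$ for all $u'$ of length $n-|w_iv|$.
Hence $\pi_{w_iv}c=a_i$, again by Lemma \ref{lem:comp}.
\end{proof}

\begin{lemma}
\label{lem:generic}
Let $\theta\in\Con M_T$, let $w_1,\ldots,w_k$ be distinct words, and let $t,t'$ be terms in $x_1,\ldots,x_k$.
Then $t(\pi_{w_1},\ldots,\pi_{w_k})\mathrel\theta t'(\pi_{w_1},\ldots,\pi_{w_k})$ iff $t=t'$ belongs to $U_\theta$.
\end{lemma}
\begin{proof}
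The implication from right to left holds by the definition of $U_\theta$.
For the converse, take any $a_1,\ldots,a_k\in M_T$, and let $v$ and $c$ be given by Lemma \ref{lem:words}.
By \eqref{eq:shift} and \eqref{eq:right},
\[
\pi_v\,t(\pi_{w_1},\ldots,\pi_{w_k})\,c=t(a_1,\ldots,a_k),
\]
and likewise for $t'$.
Therefore $t(a_1,\ldots,a_k)\mathrel\theta t'(a_1,\ldots,a_k)$.
\end{proof}

\begin{proposition}
\label{prop:back}
The map $\theta\mapsto U_\theta$ is an isomorphism from $\Con M_T$ to $\Ext(T)$.
\end{proposition}
\begin{proof}
If $\theta\subseteq\theta'$, then $M_T/\theta'$ is a quotient of $M_T/\theta$, so $U_\theta\subseteq U_{\theta'}$.

Conversely, assume $U_\theta\subseteq U_{\theta'}$ and $a\mathrel\theta b$.
By Lemma \ref{lem:depth}, $a$ and $b$ have a common depth $n$.
Fix a word $u$ of length $n$.
Listing without repetition the words that occur in the two patterns, we can write
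\[
\pi_ua=t(\pi_{w_1},\ldots,\pi_{w_k}),\qquad \pi_ub=t'(\pi_{w_1},\ldots,\pi_{w_k})
\]
with $w_1,\ldots,w_k$ distinct.
Since $\pi_ua\mathrel\theta\pi_ub$, Lemma \ref{lem:generic} puts $t=t'$ in $U_\theta$, hence in $U_{\theta'}$.
Thus $\pi_ua\mathrel{\theta'}\pi_ub$.
As $u$ was arbitrary, $a\mathrel{\theta'}b$ by Lemma \ref{lem:comp}.

It remains to prove surjectivity.
Let $U\in\Ext(T)$, and equip $E_U=F_U^{\mathbb N}$ with the componentwise operations of $\Sigma$.
These satisfy \eqref{eq:right}, because $c^\sharp$ is a homomorphism.
They satisfy \eqref{eq:left}, because multiplication on the left by $\pi_u$ selects a subsequence.
Put $\tilde f=f(q_1,\ldots,q_k)$, computed componentwise.
By \eqref{eq:right}, $\tilde f\,[a_1,\ldots,a_k]$ is the componentwise value $f(a_1,\ldots,a_k)$, so the two $\Sigma$-structures on $E_U$ agree.
The relations of Definition \ref{def:mt} hold in $E_U$, by \eqref{eq:left} and because $T\subseteq U$.
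We obtain a homomorphism $M_T\to E_U$ of Cartesian monoids and of $\Sigma$-algebras.
Let $\theta$ be its kernel.

Since $M_T/\theta$ embeds in a power of $F_U$, we have $U\subseteq U_\theta$.
If $t=t'$ belongs to $U_\theta$, then $t(q_1,\ldots,q_k)=t'(q_1,\ldots,q_k)$ in $E_U$.
By \eqref{eq:closure}, the identity $t=t'$ holds in $F_U^{\mathbb N}$.
It therefore holds in $F_U$, and so belongs to $U$.
Hence $U_\theta=U$.
\end{proof}

\section{An equational characterisation}
We can now put the two constructions together.

\begin{theorem}
\label{thm:main}
Let $L$ be a lattice.
\begin{enumerate}
\item $L$ is a lattice of equational theories iff $L\cong\Con M$ for some Cartesian monoid $M$.
\item $L\cong\Ext(T)$ for some $T$ in a finite signature iff $M$ can be chosen finitely generated.
\item $L\cong\Ext(T)$ for some finitely based $T$ iff $M$ can be chosen finitely presented.
\end{enumerate}
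\end{theorem}
\begin{proof}
The first item follows from Propositions \ref{prop:forth} and \ref{prop:back}.
For the others, we count symbols and axioms.
The theory $T_M$ has $|G|+3$ symbols and $|\mathcal R|+3$ axioms.
The monoid $M_T$ has $|\Sigma|$ generators and $2|\Sigma|+|B|$ relations.
\end{proof}

Constants have no effect on congruences.
The next statement therefore shows that an exact, equationally defined class exists in the signatures used by Newrly and by McKenzie.

\begin{corollary}
There is a finitely based variety of monoids with one endomorphism and finitely many constants whose congruence lattices are exactly the lattices of equational theories.
There is also such a variety of groupoids with finitely many constants.
\end{corollary}
\begin{proof}
It suffices to show that Cartesian monoids are term equivalent to algebras of these two kinds, since term equivalence in finite signatures preserves the existence of a finite basis.
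Let $\delta=\langle1,1\rangle$ and $\sigma=\langle\pi_1,\pi_0\rangle$.

The map $\varphi(a)=\langle a\pi_0,\pi_1\rangle$ is a monoid endomorphism.
It determines the pairing, because $\varphi(b)\delta=\langle b,1\rangle$ and hence $\varphi(a)\,\sigma\,\varphi(b)\,\delta=\langle a,b\rangle$.

Next, put $a*b=\pi_0a\,\langle\pi_1a,b\rangle$, so that $\langle u,v\rangle*b=u\langle v,b\rangle$.
Then
\[
\langle a,b\rangle=(\delta*a)*b,\qquad
\pi_jb=\langle\pi_j\pi_1,1\rangle*b,\qquad
ab=\langle a,\pi_0b\rangle*(\pi_1b).
\]
Thus both binary operations are terms in $*$ and finitely many constants.
\end{proof}

\begin{corollary}
Let $\Phi$ be the free Cartesian monoid on one generator.
Up to isomorphism, the principal filters of $\Con\Phi$ are exactly the lattices $\Ext(T)$ with $T$ in a finite signature.
The filters generated by compact elements are exactly those with $T$ finitely based.
\end{corollary}
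\begin{proof}
A Cartesian monoid generated by $g_1,\ldots,g_k$ is generated by $[g_1,\ldots,g_k]$.
So the finitely generated Cartesian monoids are the quotients $\Phi/\theta$.
Finite presentability does not depend on the finite generating set, so $\Phi/\theta$ is finitely presented iff $\theta$ is compact.
Finally, $\Con(\Phi/\theta)$ is the filter of $\Con\Phi$ generated by $\theta$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Abstraction cannot replace pairing}
It is natural to ask whether Theorem \ref{thm:main} also holds for $\lambda$-algebras, the one-sorted form of clones with an internal abstraction \cite{H17}.
We show that it does not.
Recall that a \emph{$\lambda$-algebra} is a combinatory algebra in which $\beta$-convertible terms have the same value \cite[Section 5.2]{B84}.
We use the combinators
\[
\mathbf I=\lambda x.x,\qquad \mathbf K=\lambda xy.x,\qquad \mathbf T=\lambda fx.xf,
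\]
\[
\mathbf D=\lambda euz.\,e(zu)\mathbf I,\qquad \mathbf G=\lambda fyz.\,y(\lambda x.z(fx)).
\]
By $\beta$-conversion, every $\lambda$-algebra satisfies
\begin{equation}
\label{eq:beta}
\mathbf De(fu)=\mathbf Gf(\mathbf Deu),\qquad uf=\mathbf Tfu,\qquad
\mathbf{DK}u\mathbf I=u,\qquad \mathbf D(\mathbf{KI})u=\mathbf{KI}.
\end{equation}
Given a $\lambda$-algebra $A$, an element $e\in A$ and $\gamma\in\Con A$, let $\alpha_e(\gamma)$ be the congruence generated by the pairs $(\mathbf Deu,\mathbf Dev)$ with $u\mathrel\gamma v$.

\begin{lemma}
\label{lem:alpha}
The maps $\alpha_e:\Con A\to\Con A$ have the following properties.
\begin{enumerate}
\item Each $\alpha_e$ preserves joins and compact elements, and $\alpha_e(\gamma)\subseteq\gamma$.
\item If $e\mathrel\theta e'$, then $\alpha_e(\gamma)\vee\theta=\alpha_{e'}(\gamma)\vee\theta$.
\item $\alpha_{\mathbf K}(\gamma)=\gamma$, and $\alpha_{\mathbf{KI}}(\gamma)$ is the equality relation.
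\end{enumerate}
\end{lemma}
\begin{proof}
For $\theta\in\Con A$, let $\theta^e$ be the equivalence relation $\{(u,v):\mathbf Deu\mathrel\theta\mathbf Dev\}$.
By the first identity of \eqref{eq:beta}, it is preserved by each map $u\mapsto fu$.
By the second, it is then preserved by each map $u\mapsto uf$, so it is a congruence.
We have $\alpha_e(\gamma)\subseteq\theta$ iff $\gamma\subseteq\theta^e$.
Hence $\alpha_e$ is a left adjoint and preserves joins.
The same equivalence gives $\alpha_e(\Cg(u,v))=\Cg(\mathbf Deu,\mathbf Dev)$.
Compact congruences are finite joins of principal ones, so $\alpha_e$ preserves compactness.

The inclusion $\alpha_e(\gamma)\subseteq\gamma$ and the second item hold because congruences respect application.
The third item follows from the last two identities of \eqref{eq:beta}.
\end{proof}

Let $S=\mathbb N\cup\{\infty_0,\infty_1\}$ be a convergent sequence with a doubled limit.
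A subset of $S$ is open if it is contained in $\mathbb N$ or contains all but finitely many elements of $\mathbb N$.
Let $\mathcal O(S)$ be the lattice of open sets.
Its compact elements are the finite subsets of $\mathbb N$ and the open sets that contain a limit point.
So it is a distributive algebraic lattice with countably many compact elements.
The following realisation is a classical example of ring theory; we include the verification.

\begin{lemma}
\label{lem:ring}
$\mathcal O(S)$ is a lattice of equational theories.
\end{lemma}
\begin{proof}
Let $R$ be the ring of sequences $(r_n)_{n\in\mathbb N}$ of $2\times2$ matrices over $\mathbb F_2$ that are eventually equal to a fixed diagonal matrix $\mathrm{diag}(r_{\infty_0},r_{\infty_1})$.
The set $\supp r=\{s\in S:r_s\ne0\}$ is open.
For a two-sided ideal $I$, let $\supp I$ be the union of the supports of its elements.

For an open set $V$, the elements with support in $V$ form an ideal, and its support is $V$.
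Conversely, let $I$ be an ideal and let $\supp r\subseteq\supp I$.
The eventual values of the elements of $I$ form an ideal of $\mathbb F_2\times\mathbb F_2$, so some $r'\in I$ has the same eventual value as $r$.
Then $r-r'$ has finite support contained in $\mathbb N\cap\supp I$.
Since the matrix ring is simple, $I$ contains every such sequence, and so $r\in I$.
Thus $\mathcal O(S)$ is isomorphic to the lattice of two-sided ideals of $R$.

The latter is isomorphic to the lattice of extensions of the theory of $R$-modules.
Indeed, each module identity is equivalent to finitely many identities $rx=0$.
The elements $r$ for which $rx=0$ holds in a given theory form a two-sided ideal, and each ideal $I$ arises from the module $R/I$.
\end{proof}

\begin{theorem}
\label{thm:lambda}
The lattice of equational theories $\mathcal O(S)$ is not isomorphic to the congruence lattice of any $\lambda$-algebra.
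\end{theorem}
\begin{proof}
Suppose that $A$ is a $\lambda$-algebra with $\Con A\cong\mathcal O(S)$, and identify the two lattices.
For $j\in\{0,1\}$, let $V_j=S\setminus\{\infty_j\}$, which is open and compact.

We claim that, for every $e\in A$, the set $\alpha_e(S)$ contains both limit points or neither.
By symmetry, suppose that it contains $\infty_0$ but not $\infty_1$.
By Lemma \ref{lem:alpha}(1), the set $\alpha_e(V_0)$ is compact and contained in $V_0\cap\alpha_e(S)\subseteq\mathbb N$.
It is therefore finite.
For $k\in\mathbb N$, let $W_k=\{\infty_0\}\cup\{n\in\mathbb N:n\ge k\}$.
Since $S=V_0\cup W_k$,
\[
\alpha_e(S)=\alpha_e(V_0)\cup\alpha_e(W_k)\subseteq\alpha_e(V_0)\cup W_k .
\]
This holds for every $k$, so $\alpha_e(S)\cap\mathbb N$ is finite.
But $\alpha_e(S)$ is open and contains $\infty_0$, a contradiction.
This proves the claim.

Since $V_0\cup V_1=S$ is the largest congruence, there are elements $\mathbf K=e_0,e_1,\ldots,e_n=\mathbf{KI}$ such that each pair $(e_i,e_{i+1})$ lies in $V_0$ or in $V_1$.
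If it lies in $V_j$, then Lemma \ref{lem:alpha}(2) gives $\alpha_{e_i}(S)\cup V_j=\alpha_{e_{i+1}}(S)\cup V_j$.
That is, $\infty_j\in\alpha_{e_i}(S)$ iff $\infty_j\in\alpha_{e_{i+1}}(S)$.
By Lemma \ref{lem:alpha}(3), $\alpha_{e_0}(S)=S$.
By the claim and induction on $i$, every $\alpha_{e_i}(S)$ contains both limit points.
This contradicts $\alpha_{e_n}(S)=\emptyset$.
\end{proof}

The extensions of a $\lambda$-theory correspond to the congruences of its closed term algebra, which is a $\lambda$-algebra.
We have thus also proved the following.

\begin{corollary}
No principal filter of the lattice of $\lambda$-theories is isomorphic to $\mathcal O(S)$.
\end{corollary}

\subparagraph*{Further work}
The order-theoretic form of the Birkhoff--Mal'cev problem is now a question about the congruence lattices of one finitely based variety.
Two more specific questions arise.
The first is whether every countable Cartesian monoid has the same congruence lattice as a finitely generated one.
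By Sections 3 and 4, this asks whether countable signatures give more lattices of equational theories than finite ones.
The second concerns the linear setting of \cite{DF26}.
Our proofs duplicate and discard arguments, and we do not know whether the congruence lattices of operads are those of the algebras in a single variety.

\end{document}
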